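\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\noindent}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Mat}{\mathrm{Mat}_d}
\newcommand{\Sym}{\mathrm{Sym}_d}
\newcommand{\Symp}{\mathrm{Sym}_d^+}
\newcommand{\ba}{\overline{\alpha}}

\begin{document}

\title{Linear-Quadratic Games with Ergodic Cost:\\
a Short Proof and a Correction of the Bardi--Priuli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bardi and Priuli on
quadratic-Gaussian solutions and affine Nash equilibria of linear-quadratic
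$N$-person games with ergodic cost, in a corrected and stronger form. It rests
on one finite-dimensional minimization and two completions of the square. One
implication of the original statement, the necessity of a Sylvester equation,
is false, and we give a counterexample in the plane. Quadratic-Gaussian
solutions exist exactly when a linear system for the means is solvable, and
the Sylvester equation decides whether their probability current vanishes.
All the other assertions of the theorem are proved under the original
hypotheses. The large population limit follows without any Sylvester condition.
\end{abstract}

\section{Introduction}

Let $N$ players steer the states
\begin{equation}\label{sde}
dX^i_t=(A^iX^i_t-\alpha^i_t)\,dt+\sigma^i dW^i_t,\qquad X^i_0=x^i\in\R^d,
\qquad i=1,\dots,N.
\end{equation}
The $d$-dimensional Brownian motions $W^i$ are independent, $A^i$ and
$\sigma^i$ are $d\times d$ matrices, and the control $\alpha^i$ is adapted to
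$W^i$. Starting from $X=(x^1,\dots,x^N)$, player $i$ wants to minimize
\begin{equation}\label{cost}
J^i(X,\alpha^1,\dots,\alpha^N):=\liminf_{T\to\infty}\frac1T\,\E\int_0^T
\Big(\frac12(\alpha^i_t)^TR^i\alpha^i_t+F^i(X^1_t,\dots,X^N_t)\Big)dt,
\end{equation}
where $F^i(\xi):=(\xi-\overline X_i)^TQ^i(\xi-\overline X_i)$ for
$\xi\in\R^{Nd}$, and $\overline X_i\in\R^{Nd}$ is given.

Following Lasry and Lions \cite{LL}, one attaches to this game $N$
Hamilton--Jacobi--Bellman (HJB) and $N$ Kolmogorov--Fokker--Planck (KFP)
equations in $\R^d$. The main theorem of Bardi and Priuli
\cite[Theorem~1]{BP} addresses two questions:

\smallskip
\n 1. when this system has a solution with quadratic value functions and
Gaussian densities (a \emph{QG solution}), and when it has only one;

\n 2. whether such a solution yields a Nash equilibrium.
\smallskip

\n It asserts that existence is equivalent to a condition {\bf(E)}, which has
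two parts: a linear system for the means is solvable, and the solution of a
Riccati equation also solves a Sylvester equation. It then gives formulas for
the solution, a criterion {\bf(U)} for uniqueness, and the Nash property.

Our aim is a simpler proof, but one implication cannot be proved:
\emph{the existence of a QG solution does not imply the Sylvester equation}
(Section~\ref{sec:ex}). The implication becomes true if the formula of
\cite{BP} for the Hessian of the value function is made part of the ansatz.
Theorem~\ref{main} contains this version of it and all the other assertions of
\cite[Theorem~1]{BP}. It also shows that the linear system alone decides
existence, and that the Nash property does not need {\bf(U)}.

The proof in \cite{BP} eliminates the value function in favour of the
covariance. It relies on the invariant subspace theory of Riccati equations,
on Khasminskii's theory of invariant measures, and on the joint ergodicity of
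pairs of players. We use none of these. Our unknowns are the closed-loop
matrix $G$ and the covariance $V$. After a square is completed in the
Hamiltonian, the equations for $(G,V)$ can be read off without expanding
anything, and they describe the minimum point of one explicit coercive
function. A second completed square, in It\^o's formula, gives the Nash
property. Only linear algebra, calculus and basic It\^o calculus are assumed.

The case $d=1$, where the Sylvester equation is void, is due to Bardi
\cite{B}. The results of \cite{BP} are used by Priuli \cite{P} for singular
limits, by Cohen and Jian \cite{CJ} for turnpike properties, and by Cohen, He
and Wang \cite{CHW} for learning; \cite{CJ} also rewrites the algebraic system
for the coefficients. We know of no shorter proof and of no earlier
correction. The ingredients below are classical. The statement of
Proposition~\ref{matrix} and its uniqueness argument belong to the theory of
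the linear regulator \cite{K,LR}. Minimizing the cost over constant gains goes
back at least to Levine and Athans \cite{LA}; see \cite{FP} for the role of
coercivity. Taking the product of gain and covariance as a variable is a
standard device \cite{BPG}, used for stationary Gaussian laws in \cite{CGP}.
That the skew-symmetric part of $GV$ measures the irreversibility of an
Ornstein--Uhlenbeck process is well known in statistical physics \cite{GL}.
Verification by completing the square is textbook material.

Section~\ref{sec:pre} recalls the setting and solves the equations of a single
player. Section~\ref{sec:N} states and proves the main theorem.
Section~\ref{sec:lim} applies the same argument to nearly identical players
and to their mean-field limit, and Section~\ref{sec:ex} presents the
counterexample. Statements of \cite{BP} are quoted from its arXiv version.

\section{Preliminaries}\label{sec:pre}

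We write $\Mat\supset\Sym\supset\Symp$ for the real $d\times d$ matrices, the
symmetric ones and the positive definite ones. We set $|z|_R^2:=z^TRz$ and
$\|M\|^2:=\Tr(M^TM)$. The Gaussian law with mean $\mu$ and covariance $V$ is
${\cal N}(\mu,V)$, and is identified with its density. The $d\times d$ blocks
of $Q^i$ are $Q^i_{jk}$, the components of $\overline X_i$ are
$\overline X_i^j\in\R^d$, and
\[
\nu^i:=\tfrac12\sigma^i(\sigma^i)^T,\qquad
S^i:=Q^i_{ii}+\tfrac12(A^i)^TR^iA^i.
\]
Our hypothesis is that of \cite{BP}.
\begin{description}
\item[(H)] For every $i$, $\sigma^i$ is invertible, $Q^i$ is symmetric, and
$R^i,Q^i_{ii}\in\Symp$.
\end{description}

\subsection{Admissible strategies}

The class of controls is also that of \cite{BP}.

\begin{defn}\label{adm}
A control $\alpha^i$ adapted to $W^i$ is \emph{admissible} if
$\E|\alpha^i_t|^2$ and $\E|X^i_t|^2$ are bounded on bounded time intervals,
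and some probability measure $m$ with finite second moments satisfies
\[
\lim_{T\to\infty}\frac1T\,\E\int_0^Tg(X^i_t)\,dt=\int_{\R^d}g\,dm
\]
for each polynomial $g$ of degree at most $2$, locally uniformly in the
initial state.
\end{defn}

\n Admissible controls form a \emph{Nash equilibrium} if no player can lower
their own cost by switching alone to another admissible control.

\subsection{Algebraic Riccati and Lyapunov equations}

\begin{prop}\label{matrix}
Let $A\in\Mat$, $\nu,R,Q\in\Symp$ and $S:=Q+\frac12A^TRA$. The system
\begin{equation}\label{GV}
\mathrm{(a)}\ \ G^TRG=2S,\qquad
\mathrm{(b)}\ \ R(G+A)\in\Sym,\qquad
\mathrm{(c)}\ \ GV+VG^T=2\nu
\end{equation}
has exactly one solution $(G,V)\in\Mat\times\Symp$. Moreover $e^{-tG}\to0$ as
$t\to+\infty$, and
\begin{equation}\label{Vint}
V=2\int_0^\infty e^{-sG}\nu\,e^{-sG^T}ds.
\end{equation}
\end{prop}

\n{\it Proof. Existence.} On the pairs $(U,V)\in\Mat\times\Symp$ with
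$U+U^T=2\nu$, define
\begin{align*}
\Phi(U,V)&:=\Tr(QV)+\tfrac12\big\|R^{1/2}(UV^{-1/2}+AV^{1/2})\big\|^2\\
&\phantom{:}=\Tr(SV)+\Tr(U^TRA)+\tfrac12\Tr(U^TRUV^{-1}).
\end{align*}
On the set $\{\Phi\le\Phi(\nu,\Id)\}$ the first expression bounds $V$, then
$UV^{-1/2}$, and therefore $U$. It also keeps $V$ uniformly positive definite,
because every unit vector $z$ satisfies
\[
z^T\nu z=z^T(UV^{-1/2})V^{1/2}z\le C\,(z^TVz)^{1/2}.
\]
So this set is compact, and $\Phi$ has a minimum point $(U,V)$. Put
$G:=UV^{-1}$; then (c) holds. By the second expression, the derivative of
$\Phi$ in the direction $(\Omega,Z)$ is
\[
\Tr\big(\Omega^TR(G+A)\big)+\Tr\big((S-\tfrac12G^TRG)Z\big).
\]
It vanishes for all skew-symmetric $\Omega$ and symmetric $Z$, which gives (b)
and (a).

\smallskip
\n{\it Stability and uniqueness.} Let $(G,V)$ be any solution. If
$G^Tz=\kappa z$ with $0\ne z\in\mathbb C^d$, then (c) gives
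$(\operatorname{Re}\kappa)\,z^*Vz=z^*\nu z>0$. Hence $e^{-tG}\to0$
exponentially. By (c) again, the derivative of $e^{-sG}Ve^{-sG^T}$ is
$-2e^{-sG}\nu e^{-sG^T}$, and \eqref{Vint} follows. Given two solutions,
$K:=R(G_1-G_2)$ is symmetric by (b), so (a) yields
\[
G_1^TK+KG_2=G_1^TK+K^TG_2=G_1^TRG_1-G_2^TRG_2=0.
\]
Thus $e^{-tG_1^T}Ke^{-tG_2}$ is constant in $t$ and tends to $0$. So
$G_1=G_2$, and $V_1=V_2$ by \eqref{Vint}.~~$\diamond$

\subsection{HJB and KFP equations associated to the game}

The Hamiltonian of player $i$ is $H^i(x,p):=\frac12p^T(R^i)^{-1}p-p^TA^ix$.
For probability measures $m^1,\dots,m^N$ with finite second moments, let
$f^i(x;m^1,\dots,m^N)$ be the integral of $F^i(\xi)$, with $\xi^i=x$, against
$\prod_{j\ne i}dm^j(\xi^j)$. If $\mu^j$ is the mean of $m^j$, then
\begin{equation}\label{f}
f^i=x^TQ^i_{ii}x+2(q^i)^Tx+c^i,\qquad
q^i=\sum_{j\ne i}Q^i_{ij}\mu^j-\sum_{j=1}^NQ^i_{ij}\overline X_i^j,
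\end{equation}
where $c^i:=f^i(0;m^1,\dots,m^N)$ is a polynomial in the means and covariances
of the $m^j$, $j\neq i$. The HJB--KFP system is, for $i=1,\dots,N$,
\begin{equation}\label{pde}
\left\{
\begin{array}{l}
-\Tr(\nu^i\D^2v^i)+H^i(x,\nabla v^i)+\lambda^i=f^i(x;m^1,\dots,m^N),\\[3pt]
-\Tr(\nu^i\D^2m^i)-\Div\big(m^i\,\partial_pH^i(x,\nabla v^i)\big)=0,\\[3pt]
\int_{\R^d}m^i\,dx=1,\qquad m^i>0.
\end{array}\right.
\end{equation}
A \emph{QG solution} is a solution of the form
\begin{equation}\label{QG}
v^i(x)=\tfrac12x^T\Lambda^ix+(\rho^i)^Tx,\qquad
m^i={\cal N}\big(\mu^i,(\Sigma^i)^{-1}\big),\qquad\lambda^i\in\R,
\end{equation}
with $\Lambda^i\in\Sym$, $\Sigma^i\in\Symp$ and $\rho^i,\mu^i\in\R^d$. We
first treat one player with a given right-hand side, and drop the index.

\begin{prop}\label{one}
Let $A,\nu,R,Q,S$ be as in Proposition~\ref{matrix}, let $(v,m,\lambda)$ have
the form \eqref{QG}, and put $G:=R^{-1}\Lambda-A$ and $V:=\Sigma^{-1}$. The
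equations \eqref{pde}, with $x^TQx+2q^Tx+c$ in place of $f^i$, hold if and
only if $(G,V)$ solves \eqref{GV} and
\begin{equation}\label{rest}
\rho=-RG\mu,\qquad S\mu+q=0,\qquad\lambda=c+\Tr(\nu\Lambda)-\mu^TS\mu.
\end{equation}
\end{prop}

\n{\it Proof.} Condition (b) is the symmetry of $\Lambda$. Put $y:=x-\mu$,
$M:=G-\nu\Sigma$ and $b(x):=\partial_pH(x,\nabla v)=Gx+R^{-1}\rho$. Since
$\nabla m=-m\Sigma y$,
\begin{equation}\label{current}
\nu\nabla m+mb=m\big(My+b(\mu)\big).
\end{equation}
The KFP equation says that this field has zero divergence, that is,
\begin{equation}\label{kfp}
\Tr M-y^T\Sigma\,b(\mu)-y^T\Sigma My=0\qquad\text{for all }y\in\R^d.
\end{equation}
This holds if and only if $b(\mu)=0$ and $\Sigma M$ is skew-symmetric, because
the latter forces $\Tr M=\Tr(V\,\Sigma M)=0$. The first condition is
$\rho=-RG\mu$. The second is (c), since $V(\Sigma M)V=GV-\nu$.

Assume these conditions, so that $b=Gy$. As
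$H(x,\nabla v)=\frac12|b|_R^2-\frac12|Ax|_R^2$, the HJB equation reads
\[
\tfrac12(x-\mu)^TG^TRG(x-\mu)-\Tr(\nu\Lambda)+\lambda=x^TSx+2q^Tx+c.
\]
Its terms of degree $2$, $1$ and $0$ give (a) and the last two equations in
\eqref{rest}.~~$\diamond$

\section{$N$-person game}\label{sec:N}

As in \cite{BP}, define the $Nd\times Nd$ matrix $\cal B$ and the vector
$P\in\R^{Nd}$ by their blocks
\[
{\cal B}_{ij}:=-Q^i_{ij}-\tfrac12\delta_{ij}(A^i)^TR^iA^i,\qquad
P_i:=-\sum_{j=1}^NQ^i_{ij}\overline X_i^j.
\]
Of the following conditions, the last two are those of \cite{BP}.
\begin{description}
\item[(E$_0$)] The matrices $\cal B$ and $[{\cal B},P]$ have equal rank; that
is, ${\cal B}\mu=P$ is solvable.
\item[(E)] Condition {\bf(E$_0$)} holds and, for each $i$, every solution
$Y\in\Symp$ of the Riccati equation
\begin{equation}\label{ric}
Y\nu^iR^i\nu^iY=2S^i
\end{equation}
satisfies the Sylvester equation
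\begin{equation}\label{syl}
Y\nu^iR^i-R^i\nu^iY=R^iA^i-(A^i)^TR^i.
\end{equation}
\item[(U)] $\det{\cal B}\ne0$.
\end{description}
Let $(G^i,V^i)$ be the pair given by Proposition~\ref{matrix} for the data
$A^i,\nu^i,R^i,Q^i_{ii}$.

\begin{thm}\label{main}
Assume {\bf(H)}.
\begin{description}
\item[\it(i)] System \eqref{pde} has a QG solution if and only if
{\bf(E$_0$)} holds, and exactly one if and only if {\bf(U)} holds. The QG
solutions correspond one-to-one to the solutions $\mu=(\mu^1,\dots,\mu^N)$ of
${\cal B}\mu=P$, through
\begin{equation}\label{formulas}
\begin{gathered}
\Sigma^i=(V^i)^{-1},\qquad\Lambda^i=R^i(G^i+A^i),\qquad
\rho^i=-R^iG^i\mu^i,\\
\lambda^i=c^i+\Tr(\nu^i\Lambda^i)-(\mu^i)^TS^i\mu^i.
\end{gathered}
\end{equation}
\item[\it(ii)] Condition {\bf(E)} holds if and only if there is a QG solution
with
\begin{equation}\label{rev}
\Lambda^i=R^i(\nu^i\Sigma^i+A^i),\qquad i=1,\dots,N.
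\end{equation}
In that case every QG solution satisfies \eqref{rev}, $\Sigma^i$ is the only
solution of \eqref{ric} in $\Symp$, and $\rho^i=-R^i\nu^i\Sigma^i\mu^i$.
\item[\it(iii)] For every QG solution and every $X\in\R^{Nd}$, the feedbacks
$\ba^i(x):=(R^i)^{-1}\nabla v^i(x)$ are admissible and form a Nash
equilibrium, with $J^i(X,\ba)=\lambda^i$ for all $i$.
\end{description}
\end{thm}

\n{\it Proof.} Step~1 proves {\it(i)}, Step~2 proves {\it(ii)}, and Steps~3
and~4 prove {\it(iii)}.

\smallskip
\n{\bf Step 1.} Apply Propositions~\ref{one} and~\ref{matrix} to each player,
with the right-hand side \eqref{f}. They show that \eqref{QG} solves
\eqref{pde} if and only if \eqref{formulas} holds and $S^i\mu^i+q^i=0$ for all
$i$. The vector $S^i\mu^i+q^i$ is the $i$-th block of $P-{\cal B}\mu$, so
{\it(i)} follows.

\smallskip
\n{\bf Step 2.} Fix $i$ and drop it. With $Z:=(\nu R\nu)^{1/2}$, equation
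\eqref{ric} becomes $(ZYZ)^2=2ZSZ$, so it has exactly one solution
$Y\in\Symp$. The pair $(\nu Y,Y^{-1})$ satisfies (a) and (c), and for this pair
(b) is precisely \eqref{syl}. So if $Y$ solves \eqref{syl}, uniqueness gives
$(G,V)=(\nu Y,Y^{-1})$, whence $G=\nu V^{-1}$. Conversely, if $G=\nu V^{-1}$,
then $V^{-1}=Y$ by (a), and $Y$ solves \eqref{syl} by (b). By
\eqref{formulas}, the equality $G=\nu V^{-1}$ is \eqref{rev}. Hence {\it(ii)}
follows from {\it(i)}.

\smallskip
\n{\bf Step 3.} Under $\ba^j$, the state of player $j$ has drift
$-G^j(x-\mu^j)$. Therefore
\[
X^j_t=\mu^j+e^{-tG^j}(x^j-\mu^j)+\int_0^te^{-(t-s)G^j}\sigma^jdW^j_s.
\]
By Proposition~\ref{matrix} and It\^o's isometry, its mean and covariance tend
to $\mu^j$ and $V^j$, locally uniformly in $x^j$. Thus $\ba^j$ is admissible.

Now let player $i$ use any admissible $\alpha^i$, while each $j\ne i$ keeps
$\ba^j$. Put $f:=f^i(\,\cdot\,;m^1,\dots,m^N)$ and $w(t):=1+\E|X^i_t|^2$. By
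Definition~\ref{adm}, $\frac1T\int_0^Tw\,dt$ has a finite limit, so
\begin{equation}\label{w}
\int_0^Tw\,dt=O(T),\qquad\int_{T-1}^Tw\,dt=o(T).
\end{equation}
The states are independent, so $\E F^i(X_t)=\E f^i(X^i_t;m^1_t,\dots,m^N_t)$,
where $m^j_t$ is the law of $X^j_t$. By \eqref{f}, the coefficients of
$f^i(\,\cdot\,;m^1_t,\dots,m^N_t)$ tend to those of $f$. Hence
$\E F^i(X_t)-\E f(X^i_t)=o(1)\,w(t)$ as $t\to\infty$. By \eqref{w}, we may
replace $F^i(X_t)$ by $f(X^i_t)$ in \eqref{cost}. Dropping the index $i$, we
obtain
\[
J=\lambda+\liminf_{T\to\infty}\frac{L(T)}T,\qquad
L(T):=\E\int_0^T\Big(\frac12|\alpha_t|_R^2+f(X_t)-\lambda\Big)dt.
\]

\n{\bf Step 4.} Since $\nabla v=R\ba$, the HJB equation gives, for all
$x,a\in\R^d$,
\[
\Tr(\nu\D^2v)+\nabla v^T(Ax-a)+\tfrac12|a|_R^2+f(x)-\lambda
=\tfrac12|a-\ba(x)|_R^2.
\]
Apply It\^o's formula to $v(X_t)$. The stochastic integral has mean zero
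because $w$ is locally bounded, and so
\[
L(s)=v(X_0)-\E v(X_s)+\frac12\,\E\int_0^s|\alpha_t-\ba(X_t)|_R^2\,dt.
\]
If $\alpha_t=\ba(X_t)$, then $L$ is bounded by Step~3, and $J=\lambda$. In
general, choose $C$ such that $|v(x)|$ and $|f(x)-\lambda|$ are at most
$C(1+|x|^2)$. For $0\le T-1\le s\le T$,
\[
L(T)\ \ge\ L(s)-C\int_{T-1}^Tw\,dt\ \ge\ v(X_0)-Cw(s)-C\int_{T-1}^Tw\,dt.
\]
Averaging over $s\in[T-1,T]$ gives $L(T)\ge v(X_0)-2C\int_{T-1}^Tw\,dt$. By
\eqref{w}, $J\ge\lambda$.~~$\diamond$

\begin{rem}\rm
By \eqref{current}, relation \eqref{rev} says that the probability current of
each player vanishes. The KFP equation only requires it to have zero
divergence. Step~1 of the proof in \cite{BP} passes from \eqref{kfp} to $M=0$,
but a quadratic form determines only the symmetric part of its matrix. This is
the origin of the Sylvester condition. For $d=1$ the inference is valid.
\end{rem}

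\begin{rem}\rm
The verification argument in \cite{BP} appeals to a bound on $\E|X^i_t|^2$
that is uniform in time, which is not part of Definition~\ref{adm}. The
average over $s$ in Step~4 makes such a bound unnecessary.
\end{rem}

\begin{rem}\rm
Bardi and Priuli observe that $Q^i_{ii}>0$ can be relaxed to $S^i>0$. We used
$Q^i_{ii}>0$, rather than $S^i>0$, only to find a solution of \eqref{GV}, and
under {\bf(E)} Step~2 supplies one explicitly. So with the relaxed hypothesis
{\it(ii)} and {\it(iii)} remain true, and so does {\it(i)} whenever {\bf(E)}
holds.
\end{rem}

\section{Nearly identical players and the large population limit}
\label{sec:lim}

The \emph{nearly identical} players of \cite{B,BP} share the matrices
$A,\sigma,R$ and, for distinct $i,j,k$, have
\[
Q^i_{ii}=Q^N,\quad Q^i_{ij}=Q^i_{ji}=\tfrac12B^N,\quad Q^i_{jj}=C^N_i,\quad
Q^i_{jk}=D^N_i,\quad\overline X_i^i=h,\quad\overline X_i^j=\Delta.
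\]
We assume {\bf(H)}, and that $A,\sigma,R,h,\Delta$ do not depend on $N$. For a
quadruple of matrices $\theta=(Q,B,C,D)$ and a measure $m$ with mean $\mu$ and
covariance $V$, put
\begin{align*}
{\cal V}_\theta[m](x):={}&(x-h)^TQ(x-h)+(x-h)^TB(\mu-\Delta)\\
&+\Tr(CV)+(\mu-\Delta)^T(C+D)(\mu-\Delta).
\end{align*}
Then $f^i(\,\cdot\,;m,\dots,m)={\cal V}_{\theta^N_i}[m]$, where
\[
\theta^N_i:=\big(Q^N,\ (N-1)B^N,\ (N-1)C^N_i,\ (N-1)(N-2)D^N_i\big).
\]
Fix $\hat\theta=(\hat Q,\hat B,\hat C,\hat D)$ with $\hat Q\in\Symp$. The
\emph{mean-field system} is \eqref{pde} for a single triple $(v,m,\lambda)$,
with ${\cal V}_{\hat\theta}[m]$ in place of $f^i$. The next result corrects
and extends \cite[Theorems~2 and~3]{BP} in the same way as above.

\begin{thm}\label{limit}
\begin{description}
\item[\it(i)] The QG solutions of the mean-field system correspond one-to-one
to the solutions $\mu\in\R^d$ of
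\begin{equation}\label{mean}
\big(Q+\tfrac12A^TRA+\tfrac12B\big)\mu=Qh+\tfrac12B\Delta
\end{equation}
with $(Q,B)=(\hat Q,\hat B)$. The same holds, with $(Q,B)=(Q^N,(N-1)B^N)$, for
the QG solutions of \eqref{pde} in which all players have the same pair
$(v_N,m_N)$. In both cases a solution satisfies \eqref{rev} if and only if the
positive definite solution of the corresponding equation \eqref{ric} solves
\eqref{syl}.
\item[\it(ii)] Suppose that $\theta^N_i\to\hat\theta$ for each $i$ as
$N\to\infty$, and that $\hat Q+\frac12A^TRA+\frac12\hat B$ is invertible. Then
the solutions in {\it(i)} exist and are unique, for the mean-field system and
for all large $N$. Moreover $v_N\to v$ in $C^1_{loc}(\R^d)$,
$\D^2v_N\to\D^2v$ uniformly, $m_N\to m$ in $C^k(\R^d)$ for every $k$, and
$\lambda^i_N\to\lambda$ for every $i$.
\end{description}
\end{thm}

\n{\it Proof.} {\it(i)} Apply Proposition~\ref{one} with
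$q=-Qh+\frac12B(\mu-\Delta)$. The equation $S\mu+q=0$ is \eqref{mean}, and the
other coefficients are determined by Proposition~\ref{matrix} and
\eqref{rest}. The last claim is Step~2 above.

{\it(ii)} The coefficients of \eqref{mean} converge and the limit matrix is
invertible. So $\mu_N$ exists and is unique for large $N$, and $\mu_N\to\mu$.
The bounds in the proof of Proposition~\ref{matrix} are uniform for $Q$ in a
compact subset of $\Symp$. Hence $(G_N,V_N)$ stays in a compact subset of
$\Mat\times\Symp$. Each cluster point solves \eqref{GV} with $Q=\hat Q$, so
$(G_N,V_N)\to(G,V)$ by uniqueness. By \eqref{rest}, all the coefficients in
\eqref{QG} converge. Since $V\in\Symp$, this gives the stated
convergence.~~$\diamond$

\begin{rem}\rm
Section~5 of \cite{BP} raises the question of approximate equilibria when the
Sylvester equation holds in the limit but fails for finite $N$. Under the
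assumptions of Theorem~\ref{limit}{\it(ii)}, Theorem~\ref{main}{\it(iii)}
gives exact affine equilibria for all large $N$, and they converge to the
mean-field feedback. Uniqueness outside the QG class \cite[Theorem~4]{BP} is a
separate result, which we do not revisit.
\end{rem}

\section{An example}\label{sec:ex}

Let $d=2$, let $N$ be arbitrary and let $\omega\ne0$. For every player take
\[
A^i=A:=\begin{pmatrix}0&-\omega\\ \omega&0\end{pmatrix},\qquad
\sigma^i=\sqrt2\,\Id,\qquad R^i=\Id,\qquad F^i(\xi)=\tfrac12|\xi^i|^2.
\]
Then {\bf(H)} holds, $\nu^i=\Id$ and $f^i(x)=\frac12|x|^2$. We check directly
that
\[
v^i(x)=\tfrac12|x|^2,\qquad m^i={\cal N}(0,\Id),\qquad\lambda^i=2
\]
solves \eqref{pde}. Since $x^TAx=0$, the left-hand side of the HJB equation is
$-2+\frac12|x|^2+2=f^i(x)$. Since $\nabla m^i=-m^ix$, that of the KFP equation
is
\[
-\Div\big(\nabla m^i+m^i(x-Ax)\big)=\Div(m^iAx)=m^i\,(\Tr A-x^TAx)=0.
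\]
However, \eqref{ric} has the solution $Y=\sqrt{1+\omega^2}\,\Id$, while
\eqref{syl} reads $0=2A$. So a QG solution exists although {\bf(E)} fails,
contrary to the ``only if'' in the existence statement of
\cite[Theorem~1]{BP}. Also $Y\ne\Sigma^i$, so the formulas of
Theorem~\ref{main}{\it(ii)} cannot be kept when the Sylvester equation is
dropped. The same triple solves the mean-field system with
$\hat\theta=(\frac12\Id,0,0,0)$ and $h=0$.

The example is not isolated. Whenever $\nu^i$ and $R^i$ are multiples of the
identity, \eqref{syl} just says that $A^i$ is symmetric. By
Theorem~\ref{main}{\it(i)}, every such game that satisfies {\bf(H)} and
{\bf(E$_0$)} and has a non-symmetric drift matrix is a counterexample.

\begin{thebibliography}{99}

\bibitem{B} M. Bardi, Explicit solutions of some linear-quadratic mean field
games, \emph{Netw. Heterog. Media} 7 (2012), 243--261.

\bibitem{BP} M. Bardi and F. S. Priuli, Linear-quadratic $N$-person and
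mean-field games with ergodic cost, \emph{SIAM J. Control Optim.} 52 (2014),
3022--3052; arXiv:1401.1421.

\bibitem{BPG} J. Bernussou, P. L. D. Peres and J. C. Geromel, A linear
programming oriented procedure for quadratic stabilization of uncertain
systems, \emph{Systems Control Lett.} 13 (1989), 65--72.

\bibitem{CGP} Y. Chen, T. T. Georgiou and M. Pavon, Optimal steering of a
linear stochastic system to a final probability distribution, part II,
arXiv:1410.3447.

\bibitem{CHW} A. Cohen, R. He and Y. Wang, Thompson sampling algorithm for
stochastic games, arXiv:2601.20973.

\bibitem{CJ} A. Cohen and J. Jian, Turnpike properties in linear quadratic
Gaussian $N$-player differential games, arXiv:2507.11632.

\bibitem{FP} I. Fatkhullin and B. Polyak, Optimizing static linear feedback:
gradient method, arXiv:2004.09875.

\bibitem{GL} C. Godr\`eche and J.-M. Luck, Characterising the nonequilibrium
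stationary states of Ornstein--Uhlenbeck processes, arXiv:1807.00694.

\bibitem{K} R. E. Kalman, Contributions to the theory of optimal control,
\emph{Bol. Soc. Mat. Mexicana} 5 (1960), 102--119.

\bibitem{LR} P. Lancaster and L. Rodman, \emph{Algebraic Riccati Equations},
Oxford University Press, 1995.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J.
Math.} 2 (2007), 229--260.

\bibitem{LA} W. S. Levine and M. Athans, On the determination of the optimal
constant output feedback gains for linear multivariable systems, \emph{IEEE
Trans. Automat. Control} 15 (1970), 44--48.

\bibitem{P} F. S. Priuli, Linear-quadratic $N$-person and mean-field games:
infinite horizon games with discounted cost and singular limits, \emph{Dyn.
Games Appl.} 5 (2015), 397--419; arXiv:1403.4090.

\end{thebibliography}

\end{document}
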